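# A short proof of a stable limit theorem for predictive distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ and $a_n$ be the empirical and the predictive distribution of a conditionally identically distributed sequence. Berti, Crimaldi, Pratelli and Rigo [*Bernoulli* **15** (2009) 1351–1367] showed that, under uniform integrability, the stable limit of $\sqrt n\sup_B|\mu_n(B)-a_n(B)|$ can be computed under a reference law dominating the law of the data. This note derives their theorem from one identity and one estimate. Bounded and unbounded densities are treated together. The argument also shows that the processes associated with the two laws are uniformly close in probability.

## 1. Introduction and motivations

How far is the *predictive distribution* of a sequence $X=(X_1,X_2,\ldots)$ from its *empirical distribution*? In symbols, the measures to be compared are

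$$a_n(\cdot)=P(X_{n+1}\in\cdot\mid\mathcal G_n)\quad\text{and}\quad\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad\text{where }\mathcal G_n=\sigma(X_1,\ldots,X_n).$$

The question arises in Bayesian statistics, where $\mu_n$ is a natural substitute for an intractable $a_n$; see [2, 4].

The setting is that of [2]. The $X_n$ are the coordinates of a product space $(S^\infty,\mathcal B^\infty,P)$, and $E$ denotes expectation under $P$. The sequence $X$ is *conditionally identically distributed* (c.i.d.) under $P$. This means that $P(X_k\in B\mid\mathcal G_n)=a_n(B)$ a.s. whenever $k>n\ge0$ and $B\in\mathcal B$, with $\mathcal G_0$ trivial. Exchangeable sequences have this property.

For $B\in\mathcal B$ and any probability $Q$ on $\mathcal B^\infty$, put

$$\mu(B)=\limsup_k\mu_k(B),\qquad W_n(B)=\sqrt n\{\mu_n(B)-\mu(B)\},\qquad C_n^Q(B)=E_Q(W_n(B)\mid\mathcal G_n).$$

The strong law for c.i.d. sequences [3] says that $\mu_k(B)$ converges $P$-a.s. Bounded convergence then gives $E(\mu(B)\mid\mathcal G_n)=\lim_kE(\mu_k(B)\mid\mathcal G_n)=a_n(B)$ a.s., so that

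$$C_n(B):=\sqrt n\{\mu_n(B)-a_n(B)\}=E(W_n(B)\mid\mathcal G_n)\qquad P\text{-a.s.}$$

Let $\|\cdot\|$ be the sup-norm over a class $\mathcal D\subset\mathcal B$. The main result of [2] (Theorem 1 there) asserts that

$$\|C_n^Q\|\to N\text{ stably under }Q\quad\Longrightarrow\quad\|C_n\|\to N\text{ stably under }P,\tag{1}$$

provided $P\ll Q$, $\mathcal D$ is countably determined, and $\|W_n\|$ is uniformly integrable under both laws. The aim of this note is a simpler proof of (1) under the same assumptions.

The difficulty is that $f=dP/dQ$ may be unbounded. Bayes' formula bounds $E\|C_n-C_n^Q\|$ by $E_Q\{|f-E_Q(f\mid\mathcal G_n)|\,\|W_n\|\}$, and the assumptions give no evident control of this quantity. For this reason, [2] first settles the case of bounded $f$. It then conditions $P$ on $\{f\le k\}$, applies the first case to the conditioned law, compares the resulting process with $C_n$ by a second estimate, and finally lets $k\to\infty$.

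Here, $P$ and $Q$ are treated symmetrically. Their densities with respect to $(P+Q)/2$ are bounded, and cross-multiplying the two Bayes formulas gives an exact expression for $C_n-C_n^Q$. One estimate of that expression is enough. The case distinction, the conditioned laws, the second estimate and the limit in $k$ are no longer needed.

Two comments on earlier work are in order.

(i) The combination of Bayes' formula, martingale convergence and uniform integrability is taken from the bounded case in [2]. Averaging two laws to obtain bounded densities is a classical device. The closest use known to us is by van Handel [8, Section 4], who compares each of two nonlinear filters with the filter started from the average of their initial laws. Other inequalities for conditional expectations, also with applications to filtering, are in [6]. What is proposed here is the direct comparison (4) below as a route to (1).

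(ii) The fact that $C_n$ and $C_n^Q$ become close is an instance of the merging of opinions of Blackwell and Dubins [5], with integrands that vary with $n$ and are not uniformly bounded. Their theorem is not used, and regular conditional distributions are not needed.

## 2. Main result

We first fix the terminology. Let $N$ be a random probability measure on $\mathbb R$, that is, a probability kernel from $(S^\infty,\mathcal B^\infty)$ to $\mathbb R$, and write $N(\phi)=\int\phi(x)\,N(\cdot,dx)$. Real random variables $Z_n$ *converge stably* to $N$ under $Q$ if $Q(Z_n\in\cdot\mid H)\to E_Q(N(\cdot)\mid H)$ weakly for each event $H$ with $Q(H)>0$; see [1, 7]. Bounded Lipschitz functions determine weak convergence, and simple functions are dense in $L^1(Q)$. Hence the definition is equivalent to

$$E_Q\{V\phi(Z_n)\}\to E_Q\{VN(\phi)\}\qquad\text{for all }V\in L^1(Q)\text{ and bounded Lipschitz }\phi,\tag{2}$$

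and it suffices to check (2) for indicators $V$.

The class $\mathcal D$ is *countably determined* if it has a countable subclass $\mathcal D_0$ on which any two probabilities have the same sup-distance as on $\mathcal D$. This assumption serves to make suprema measurable, and accordingly they are computed along $\mathcal D_0$. The proof uses only that $\mathcal D_0$ is countable. It therefore also covers essential suprema over $\mathcal D$, which are attained along countable subclasses. Since $|W_n(B)|\le\sqrt n$, we take $\mathcal G_n$-measurable versions of $C_n(B)$ and $C_n^Q(B)$ that are bounded by $\sqrt n$.

Lastly, recall Bayes' formula. If $Q$ has density $g$ with respect to a probability $R$, and $W$ is bounded, then

$$E_R(g\mid\mathcal G_n)\,E_Q(W\mid\mathcal G_n)=E_R(gW\mid\mathcal G_n)\qquad R\text{-a.s.}\tag{3}$$

Indeed, both sides are $\mathcal G_n$-measurable and have $R$-integral $E_Q(I_AW)$ over each $A\in\mathcal G_n$.

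**Theorem 1.** *Assume that $\mathcal D$ is countably determined, $P\ll Q$, and the sequence $(\|W_n\|)$ is uniformly integrable under both $P$ and $Q$. Then*

$$\|C_n-C_n^Q\|\xrightarrow{P}0.$$

*If, in addition, $\|C_n^Q\|\to N$ stably under $Q$, then $\|C_n\|=\sqrt n\,\|\mu_n-a_n\|\to N$ stably under $P$.*

**Proof.** Let $R=(P+Q)/2$. Write $dP=2h\,dR$ and $dQ=2(1-h)\,dR$ with $0\le h\le1$, and set $h_n=E_R(h\mid\mathcal G_n)$. By (3), $R$-a.s.,

$$h_nC_n(B)=E_R\{hW_n(B)\mid\mathcal G_n\},\qquad(1-h_n)C_n^Q(B)=E_R\{(1-h)W_n(B)\mid\mathcal G_n\}.$$

Multiply the first equation by $1-h_n$, the second by $h_n$, and subtract:

$$h_n(1-h_n)\{C_n(B)-C_n^Q(B)\}=E_R\{(h-h_n)W_n(B)\mid\mathcal G_n\}.\tag{4}$$

Taking the supremum over $B$ and integrating gives, for every $c>0$,

$$E_R\{h_n(1-h_n)\|C_n-C_n^Q\|\}\le E_R\{|h-h_n|\,\|W_n\|\}\le c\,E_R|h-h_n|+E_R\{\|W_n\|I_{\{\|W_n\|>c\}}\}.\tag{5}$$

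The last term is small for large $c$, uniformly in $n$, because $E_R=(E+E_Q)/2$. Since the $\mathcal G_n$ generate $\mathcal B^\infty$, martingale convergence gives $h_n\to h$, $R$-a.s. and in $L^1(R)$. Thus the left side of (5) tends to $0$, and $P\le2R$ yields

$$h_n(1-h_n)\|C_n-C_n^Q\|\xrightarrow{P}0.\tag{6}$$

Now $P(h=0)=0$, while $Q(h=1)=0$ forces $P(h=1)=0$. So $h_n(1-h_n)\to h(1-h)>0$, $P$-a.s., and (6) proves the first assertion.

For the second, let $f=dP/dQ$, let $H\in\mathcal B^\infty$, and let $\phi$ be bounded and Lipschitz. The first assertion gives $E|\phi(\|C_n\|)-\phi(\|C_n^Q\|)|\to0$. Hence, by (2) with $V=fI_H$,

$$E\{I_H\phi(\|C_n\|)\}=E_Q\{fI_H\phi(\|C_n^Q\|)\}+o(1)\longrightarrow E_Q\{fI_HN(\phi)\}=E\{I_HN(\phi)\}.\qquad\square$$

**Remark 2.** Identity (4) has a statistical meaning. Toss a fair coin $\xi$, and draw $X$ from $P$ if $\xi=1$ and from $Q$ if $\xi=0$. Then $h_n$ is the posterior probability of $\{\xi=1\}$ after $n$ observations, and both sides of (4) equal the conditional covariance of $\xi$ and $W_n(B)$ given $\mathcal G_n$. The covariance is eventually small because later observations add little information on $\xi$. Absolute continuity ensures that the data never rule out $Q$, even in the limit, so the conditional variance $h_n(1-h_n)$ of $\xi$ can be divided out.

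## 3. Some consequences of the proof

The argument applies more widely than stated, and it also gives a rate.

**Remark 3.** The c.i.d. assumption serves only to identify $C_n(B)$ with $E(W_n(B)\mid\mathcal G_n)$, and the form of $W_n$ plays no role. If $C_n(B)$ is defined as this conditional expectation, Theorem 1 holds for any countably indexed processes $W_n$ whose sup-norms are uniformly integrable under $P$ and $Q$. The $\mathcal G_n$ may be any filtration generating the underlying $\sigma$-field.

**Remark 4.** The condition $P\ll Q$ is not used in deriving (6). For arbitrary $P$ and $Q$ satisfying the uniform integrability assumption, one therefore has

$$I_{\{h<1\}}\,\|C_n-C_n^Q\|\xrightarrow{P}0.$$

The restriction of $P$ to $\{h<1\}$ is precisely the absolutely continuous part of $P$ with respect to $Q$.

**Remark 5.** Suppose that $P\ll Q$ and that $\|W_n\|$ is bounded in $L^2(P)$ and in $L^2(Q)$. Let $r_n=\{E_R(h-h_n)^2\}^{1/2}$. By the Cauchy–Schwarz inequality, the middle term of (5) is $\mathrm O(r_n)$. Since $h_n(1-h_n)$ has a positive limit $P$-a.s., it follows that

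$$\|C_n-C_n^Q\|=\mathrm O_P(r_n).$$

No moment condition on $dP/dQ$ is required.
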